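\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\suchthat}{\;|\;}

\begin{document}

\title[Longest chains in ornamentation lattices]{Extremal trees for longest chains in ornamentation lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ornamentation lattice of a rooted tree generalizes the Tamari lattice, and its longest chains are encoded by tableaux that generalize standard shifted tableaux of staircase shape. We show that the number of these tableaux is strictly log-convex when leaves are moved between two vertices. It follows that, among rooted trees with $n$ vertices, every tree with the most longest chains is a broom. This answers a question of Bach, Cho, Lu and Todorovic.

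Next, we prove that an optimal broom has $O(n/\log n)$ leaves, and find the first two terms in the asymptotics of the logarithm of the maximum.

Turning to the other extreme, we list all rooted trees that have at most as many longest chains as the star of the same size. In particular, the star is the unique minimizer for every $n\geq 7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Introduced in the study of bracketings \cite{tamari}, the Tamari lattice has become one of the basic examples of algebraic combinatorics. It can be viewed as an order on binary trees, as an orientation of the graph of the associahedron, or as a quotient of the weak order on the symmetric group. It is not graded, and its maximal chains have many different lengths. Those of maximum length, however, are well understood. Fishel and Nelson \cite{fishel-nelson} showed that they are in bijection with standard shifted tableaux of staircase shape, and so they are counted by a product formula of Thrall \cite{thrall}.

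Among the many generalizations of the Tamari lattice are the ornamentation lattices of Defant and Sack \cite{defant-sack}, which were studied further by Ajran and Defant \cite{ajran-defant}. There is one such lattice for every rooted tree, and the path gives the Tamari lattice. Recently Bach, Cho, Lu and Todorovic \cite{BCLT} investigated the number of longest chains in these lattices. They gave explicit formulas for certain brooms, where a broom is a path with leaves attached to the end opposite the root. No formula of this kind is known for all trees, or even for all brooms. They also determined by computer the extremal trees with $n\leq 12$ vertices. In that range every maximizer is a broom, while the minimizer is first a path, then a spider, and finally a star. This led them to ask which rooted trees maximize or minimize the number of longest chains, and whether a broom attains the maximum for every $n$ \cite[Question 8.3]{BCLT}.

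In this paper we determine the minimizers for all $n$ and answer the question about brooms in the affirmative, showing moreover that no other tree attains the maximum. We bound the number of leaves of an optimal broom, but we do not determine it exactly.

The paper is organized as follows. Section~\ref{sec:background} recalls ornamentation lattices and translates their longest chains into tableaux. In Section~\ref{sec:max} we study the effect of moving a leaf (Proposition~\ref{prop:convex}) and conclude that every maximizer is a broom (Theorem~\ref{the:max}). In Section~\ref{sec:leaves} we bound the number of leaves of this broom (Theorem~\ref{the:leaves}) and estimate the maximum (Corollary~\ref{cor:asymptotic}). Section~\ref{sec:min} compares an arbitrary tree with the star (Theorem~\ref{the:min}), which yields the minimizers (Corollary~\ref{cor:min}). We close with some open problems.

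\section{Background}\label{sec:background}

\subsection{Rooted trees and ornamentation lattices}\label{subsec:trees}
All trees are finite and rooted. We write $u\prec w$ if $u$ is a proper ancestor of $w$. The \emph{depth} $d(w)$ of a vertex is its number of proper ancestors, and the \emph{height} of a tree is the largest depth of a vertex. A \emph{leaf} is a vertex other than the root that has no children. For a tree $T$ we set
$$N(T)=\sum_{w\in T}d(w).$$

Three families of trees will recur. The \emph{path} $L_m$ has $m$ edges and is rooted at one end. The \emph{star} $S_m$ consists of a root with $m$ leaves attached to it. For $1\leq k\leq n-1$ the \emph{broom} $B(n,k)$ is obtained by attaching $k$ leaves to the deepest vertex of $L_{n-k-1}$. It has $n$ vertices, and $B(n,1)=L_{n-1}$ while $B(n,n-1)=S_{n-1}$.

\begin{definition}\cite{defant-sack}\label{def:orn}
An \emph{ornamentation} of a tree $T$ assigns to each vertex $v$ a set of vertices $\rho(v)$ such that
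\begin{enumerate}
\item $\rho(v)$ is connected and consists of $v$ and some of its descendants,
\item any two of the sets $\rho(u),\rho(v)$ are nested or disjoint.
\end{enumerate}
The \emph{ornamentation lattice} of $T$ is the set of ornamentations, ordered by $\rho\leq\rho'$ if and only if $\rho(v)\subseteq\rho'(v)$ for all $v$. We denote its number of chains of maximum length by $f(T)$.
\end{definition}

The number $f(T)$ is denoted by $\#\mathrm{ML}(T)$ in \cite{BCLT}.

\subsection{Tree tableaux}\label{subsec:tableaux}
The \emph{diagram} of a tree $T$ is the set of pairs $(u,w)$ with $u\prec w$, which we call \emph{cells}. There are $N(T)$ of them. We say that $(u,w)$ lies in the \emph{row} of $w$ and in \emph{column} $d(u)$. Thus the row of $w$ has one cell in each of the columns $0,\ldots,d(w)-1$.

\begin{definition}\label{def:tableau}
A \emph{tableau} of shape $T$ is a bijective filling $\tau$ of the diagram of $T$ with $1,\ldots,N(T)$ such that
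\begin{equation}\label{eq:tableau}
\tau(u,v)<\tau(u,w)<\tau(v,w)\qquad\text{whenever } u\prec v\prec w.
\end{equation}
\end{definition}

Equivalently, the entries increase along each row, and each entry in the row of a vertex is smaller than the entry in the same column in the row of each of its children.

\begin{example}\label{ex:Y}
Let $Y=B(4,2)$, whose root has a child $c$ carrying two leaves $a$ and $b$. One tableau of shape $Y$ is below.
$$\begin{array}{c|cc} c&1&\\ a&2&5\\ b&3&4\end{array}$$
The row of $c$ must contain $1$, and the other two rows are independent of each other. Hence there are $\binom42=6$ tableaux of shape $Y$.
\end{example}

The next lemma turns the problem into one about linear extensions, as in \cite{BCLT} and, for paths, in \cite{fishel-nelson}. We claim no novelty for it and include a proof for completeness.

\begin{lemma}\label{lem:chains}
The number of tableaux of shape $T$ is $f(T)$.
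\end{lemma}

\begin{proof}
Encode an ornamentation $\rho$ by the set of cells $I=\{(u,w)\suchthat w\in\rho(u),\ w\neq u\}$. Suppose that $\rho(u)$ and $\rho(v)$ meet and $u\neq v$. Then $u$ and $v$ are comparable, say $u\prec v$, and $v\in\rho(u)$ by connectivity. Since $u\notin\rho(v)$, the two sets are nested if and only if $\rho(v)\subseteq\rho(u)$. Therefore a set of cells $I$ encodes an ornamentation if and only if, for all $u\prec v\prec w$,
\begin{equation}\label{eq:closed}
(u,w)\in I\Rightarrow (u,v)\in I,\qquad (u,v),(v,w)\in I\Rightarrow (u,w)\in I.
\end{equation}
The order on ornamentations is inclusion of these sets. Hence every chain has length at most $N(T)$, and the chains of length $N(T)$ correspond to the bijective fillings $\tau$ for which every set $\tau^{-1}(\{1,\ldots,j\})$ satisfies \eqref{eq:closed}.

The first implication holds for all $j$ if and only if $\tau(u,v)<\tau(u,w)$. The second holds for all $j$ if and only if $\tau(u,w)<\max\{\tau(u,v),\tau(v,w)\}$. Together these conditions are equivalent to \eqref{eq:tableau}. Finally, tableaux exist, since we may fill the cells $(u,w)$ in weakly increasing order of $d(u)+d(w)$.
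\end{proof}

\subsection{Order polytopes and shifted staircases}\label{subsec:polytopes}
Let $\cO_T$ be the open polytope of all fillings of the diagram of $T$ by real numbers in $(0,1)$ that satisfy \eqref{eq:tableau}. It is the interior of an order polytope \cite{stanley}. Given $x\in\cO_T$, we write $x_{i,w}$ for its entry in column $i$ of the row of $w$. Up to a set of measure zero, $\cO_T$ is a disjoint union of simplices of volume $1/N(T)!$, one for each tableau. Thus
\begin{equation}\label{eq:volume}
f(T)=N(T)!\,\vol(\cO_T),
\end{equation}
where the polytope of the one-vertex tree is a point of volume $1$.

Tableaux of shape $L_m$ are the standard shifted tableaux of shape $(m,m-1,\ldots,1)$, and Thrall's formula gives the following.

\begin{theorem}\cite{thrall}\label{the:thrall}
For $m\geq0$ we have
$$f(L_m)=\binom{m+1}{2}!\ \prod_{j=1}^{m}\frac{(j-1)!}{(2j-1)!}.$$
\end{theorem}

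\begin{example}\label{ex:paths}
For $m=1,2,3,4$ we obtain $f(L_m)=1,1,2,12$. The diagram of $S_m$ has $m$ cells and no relations, so $f(S_m)=m!$.
\end{example}

\section{Moving leaves and the maximum}\label{sec:max}
We begin by integrating out the rows of the leaves. Let $U$ be a tree. For a vertex $v$ of $U$ and $x\in\cO_U$ define
$$\varphi_v(x)=\vol\{0<y_0<\cdots<y_{d(v)}<1\suchthat y_i>x_{i,v}\text{ for }0\leq i<d(v)\}.$$
This is a positive continuous function on $\cO_U$ that depends only on the row of $v$, and
\begin{equation}\label{eq:phibound}
\varphi_v(x)\leq \frac{1}{(d(v)+1)!}.
\end{equation}
Given nonnegative integers $a=(a_v)_{v\in U}$, let $U[a]$ be the tree obtained from $U$ by attaching $a_v$ new leaves to each vertex $v$.

\begin{lemma}\label{lem:integral}
We have $N(U[a])=N(U)+\sum_v a_v(d(v)+1)$ and
$$f(U[a])=N(U[a])!\int_{\cO_U}\prod_{v\in U}\varphi_v(x)^{a_v}\,dx.$$
\end{lemma}

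\begin{proof}
A new leaf attached to $v$ contributes a row of $d(v)+1$ cells. The only conditions on this row are that it increases and that it exceeds the row of $v$ column by column. Hence, once $x\in\cO_U$ is fixed, the new rows vary independently, and each row attached to $v$ ranges over a region of volume $\varphi_v(x)$. The result follows from \eqref{eq:volume} and Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:nonconstant}
If $u\neq v$, then $\varphi_u/\varphi_v$ is not constant on $\cO_U$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $v$ is not the root. Take $x\in\cO_U$ and increase $x_{0,v}$ by a small $\epsilon>0$, which is possible since $\cO_U$ is open. This does not change $\varphi_u$. It removes from the region defining $\varphi_v$ the points with $x_{0,v}<y_0\leq x_{0,v}+\epsilon$. These form a set of positive volume, because the remaining $y_i$ may be taken close to $1$. Thus $\varphi_v$ strictly decreases.
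\end{proof}

We can now compare trees that differ in the position of one leaf. The use of H\"older's inequality to move leaves is known from the extremal theory of homomorphisms from trees, see \cite{sidorenko, csikvari-lin}. In our setting the number of variables changes when a leaf is moved, but the resulting factorials work in our favour.

\begin{proposition}\label{prop:convex}
Let $u\neq v$ be vertices of a tree $T$, each of which is the parent of a leaf. Let $T'$ be obtained by moving one leaf from $v$ to $u$, and let $T''$ be obtained by moving one leaf from $u$ to $v$. Then
$$f(T)^2<f(T')f(T'').$$
\end{proposition}

\begin{proof}
Let $U$ be the tree obtained by deleting all leaves of $T$, and write $T=U[a]$, so that $a_u,a_v\geq1$. Set $\Phi=\prod_w\varphi_w^{a_w}$, $N=N(T)$ and $\delta=d(u)-d(v)$. By Lemma~\ref{lem:integral},
$$f(T)=N!\int\Phi,\qquad f(T')=(N+\delta)!\int\Phi\,\frac{\varphi_u}{\varphi_v},\qquad f(T'')=(N-\delta)!\int\Phi\,\frac{\varphi_v}{\varphi_u},$$
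where all integrals are over $\cO_U$. The Cauchy--Schwarz inequality gives
$$\Big(\int\Phi\Big)^2\leq\int\Phi\,\frac{\varphi_u}{\varphi_v}\ \int\Phi\,\frac{\varphi_v}{\varphi_u},$$
and the inequality is strict by Lemma~\ref{lem:nonconstant}, since $\Phi>0$. Furthermore $(N!)^2\leq(N+\delta)!\,(N-\delta)!$, because $\binom{2N}{N+\delta}\leq\binom{2N}{N}$. Multiplying the two inequalities completes the proof.
\end{proof}

\begin{example}\label{ex:convex}
Let $Z$ be obtained from $L_3$ by attaching a leaf to the vertex of depth $1$. In a tableau of shape $Z$ the row of this vertex contains $1$. The row of the new leaf has two cells and is independent of the remaining five cells, which can be ordered in $f(L_3)=2$ ways. Hence
$$f(Z)=2\binom72=42.$$
The two leaves of $Z$ have different parents, and moving one of them gives $B(5,3)$ or $B(5,2)$. These have $90$ and $52$ tableaux respectively, and $42^2<90\cdot52$.
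\end{example}

\begin{theorem}\label{the:max}
Let $n\geq2$. Every tree that maximizes $f$ among trees with $n$ vertices is a broom. The same holds among trees with $n$ vertices and height at most $h$, for every $h\geq1$.
\end{theorem}

\begin{proof}
Let $T$ be a maximizer, and suppose that two of its leaves have different parents. The trees $T'$ and $T''$ of Proposition~\ref{prop:convex} have $n$ vertices, and their heights do not exceed that of $T$. At least one of them has more tableaux than $T$, which is a contradiction.

Hence all leaves of $T$ have the same parent $v$. Every other vertex has a leaf among its descendants, and so is equal to $v$ or is an ancestor of $v$. Thus $T$ is a broom.
\end{proof}

\section{The number of leaves of an optimal broom}\label{sec:leaves}
Theorem~\ref{the:max} leaves $n-1$ candidates for the maximum. We narrow these down by comparing each of them with the path.

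\begin{lemma}\label{lem:notpath}
For $n\geq3$ we have $f(B(n,2))\geq2f(L_{n-1})$.
\end{lemma}

\begin{proof}
Let $w$ be the leaf of $L_{n-1}$ and let $v$ be its parent. In every tableau of shape $L_{n-1}$ the largest entry lies in the cell $(v,w)$. Delete this cell and regard $w$ as a sibling of $v$. The result is a tableau of shape $B(n,2)$ in which the row of $v$ begins with a smaller entry than the row of $w$, and this map is injective. Exchanging the rows of $v$ and $w$ shows that exactly half of the tableaux of shape $B(n,2)$ have this property.
\end{proof}

\begin{lemma}\label{lem:broombound}
For $1\leq k\leq n-1$ we have
$$\frac{f(B(n,k))}{f(L_{n-1})}\leq 4^{nk}\Big(\frac{2e}{n-1}\Big)^{\binom k2}.$$
\end{lemma}

\begin{proof}
Set $D=n-k$, $M=\binom n2$ and $s=\binom k2$. Then $N(L_{n-1})=M$ and $N(B(n,k))=M-s$. The broom is $L_{D-1}$ with $k$ leaves of depth $D$ attached. By Lemma~\ref{lem:integral}, \eqref{eq:phibound} and Theorem~\ref{the:thrall},
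$$f(B(n,k))\leq\frac{(M-s)!}{(D!)^k}\prod_{j=1}^{D-1}\frac{(j-1)!}{(2j-1)!}.$$
Dividing by the formula for $f(L_{n-1})$ gives
$$\frac{f(B(n,k))}{f(L_{n-1})}\leq\frac{(M-s)!}{M!}\prod_{j=D}^{n-1}\binom{2j-1}{j}\frac{j!}{D!}.$$
In the product we have $\binom{2j-1}{j}\leq4^n$ and $j!/D!\leq n^{j-D}$, so the product is at most $4^{nk}n^s$. If $s\geq1$, then
$$\frac{M!}{(M-s)!}=s!\binom Ms\geq\Big(\frac se\Big)^s\Big(\frac Ms\Big)^s=\Big(\frac Me\Big)^s,$$
and the resulting inequality also holds for $s=0$. Since $ne/M=2e/(n-1)$, the claim follows.
\end{proof}

Throughout, $\log$ denotes the natural logarithm.

\begin{theorem}\label{the:leaves}
Let $n\geq7$, and suppose that $B(n,k)$ maximizes $f$ among trees with $n$ vertices. Then
$$2\leq k\leq1+\frac{4n\log2}{\log\big((n-1)/(2e)\big)}.$$
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:notpath}. For the upper bound, note that $\lambda=\log((n-1)/(2e))$ is positive. Since $f(B(n,k))\geq f(L_{n-1})$, Lemma~\ref{lem:broombound} implies that $\binom k2\lambda\leq2nk\log2$, and we solve for $k$.
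\end{proof}

As a consequence, the Tamari lattice is close to optimal on a logarithmic scale, although by Lemma~\ref{lem:notpath} it is never optimal for $n\geq3$.

\begin{corollary}\label{cor:asymptotic}
As $T$ ranges over the trees with $n$ vertices,
$$\max_T\log f(T)=\frac12n^2\log n+\Big(\frac14-\frac32\log2\Big)n^2+O\Big(\frac{n^2}{\log n}\Big).$$
\end{corollary}

\begin{proof}
By Theorem~\ref{the:max}, Lemma~\ref{lem:broombound} and Theorem~\ref{the:leaves}, the maximum lies between $\log f(L_{n-1})$ and $\log f(L_{n-1})+nk\log4$ for some $k=O(n/\log n)$. Stirling's formula gives
\begin{align*}
\log\binom n2!&=n^2\log n-\frac{1+\log2}{2}\,n^2+O(n\log n),\\
\sum_{j=1}^{n-1}\log\frac{(j-1)!}{(2j-1)!}&=\sum_{j=1}^{n-1}\big(-j\log j+j-2j\log2\big)+O(n\log n)\\
&=-\frac12n^2\log n+\Big(\frac34-\log2\Big)n^2+O(n\log n).
\end{align*}
By Theorem~\ref{the:thrall}, the sum of these two quantities is $\log f(L_{n-1})$.
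\end{proof}

\section{Branches and the minimum}\label{sec:min}
We now compare an arbitrary tree with the star. If $T$ has $m$ edges, then set
$$r(T)=\frac{f(T)}{m!},$$
so that $r(S_m)=1$. Note that $N(T)\geq m$, with equality if and only if $T$ is a star.

Let $T_1\vee T_2$ be the tree obtained by identifying the roots of $T_1$ and $T_2$. A tree is \emph{planted} if its root has exactly one child. Every tree is obtained by joining planted trees in this way, and we call these its \emph{branches}. The following two lemmas describe the effect of joining trees and of adding a new root.

\begin{lemma}\label{lem:join}
Let $T_i$ have $m_i$ edges, and let $N_i=N(T_i)$, for $i=1,2$. Then
\begin{equation}\label{eq:join}
r(T_1\vee T_2)=r(T_1)\,r(T_2)\,\binom{N_1+N_2}{N_1}\Big/\binom{m_1+m_2}{m_1}.
\end{equation}
If $m_1\geq1$, then the following also hold.
\begin{enumerate}
\item $r(T_1\vee T_2)\geq r(T_2)\,r(T_1\vee S_{m_2})$, with equality if and only if $T_2$ is a star.
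\item If $T_1$ is not a star, then $r(T_1\vee S_g)$ is strictly increasing in $g\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram of $T_1\vee T_2$ is the disjoint union of the diagrams of $T_1$ and $T_2$, and \eqref{eq:tableau} imposes no relation between them. Hence $f(T_1\vee T_2)=\binom{N_1+N_2}{N_1}f(T_1)f(T_2)$, which is \eqref{eq:join}. The first part follows because $\binom{N_1+N_2}{N_1}$ is strictly increasing in $N_2$. For the second part, replacing $g$ by $g+1$ multiplies $r(T_1\vee S_g)$ by $(N_1+g+1)/(m_1+g+1)>1$.
\end{proof}

\begin{lemma}\label{lem:plant}
Let $T$ be a planted tree with $m$ edges. Let $T^-$ be obtained by deleting the root of $T$ and rooting the result at its child. Then
$$r(T)\geq\frac{C_{m-1}}{m}\,r(T^-),$$
where $C_j=\frac1{j+1}\binom{2j}{j}$ is the $j$-th Catalan number.
\end{lemma}

\begin{proof}
Let $o$ be the root of $T$ and let $c$ be its child. The diagram of $T$ consists of the diagram of $T^-$ and the cells $(o,w)$ for $w\in T^-$. Regard a tableau of shape $T^-$ as a list of its cells in increasing order of their entries, and let
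$$(c,w_1),\ldots,(c,w_{m-1})$$
be the order in which the cells $(c,w)$ occur. If $w_i\prec w_j$, then $i<j$.

Choose integers $1\leq j_1\leq\cdots\leq j_{m-1}$ with $j_i\leq i$ for all $i$, which can be done in $C_{m-1}$ ways. Place $(o,c)$ at the start of the list. Then, for $i=1,\ldots,m-1$ in turn, insert $(o,w_i)$ immediately before $(c,w_{j_i})$. In the new list the cells $(o,c),(o,w_1),\ldots,(o,w_{m-1})$ occur in this order. Each $(o,w_i)$ precedes $(c,w_i)$, and hence precedes every other cell in the row of $w_i$. Thus we have a tableau of shape $T$, from which we can recover the original tableau and the $j_i$. Therefore $f(T)\geq C_{m-1}f(T^-)$, and we divide by $m!$.
\end{proof}

We call a tree \emph{exceptional} if it is one of the ten trees below. The values of $f$ follow from Examples~\ref{ex:Y} and \ref{ex:paths} and from \eqref{eq:join}.
$$\begin{array}{c|c|l}
n&(n-1)!&\text{trees }T\text{ with }n\text{ vertices, and }f(T)\\ \hline
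3&2&L_2:1\\
4&6&L_3:2,\quad L_2\vee S_1:4,\quad Y:6\\
5&24&L_4:12,\quad L_3\vee S_1:14,\quad L_2\vee S_2:20,\quad L_2\vee L_2:20\\
6&120&L_3\vee S_2:112,\quad L_2\vee S_3:120
\end{array}$$
Furthermore, we say that a planted tree $T$ is \emph{thin} if it is $L_2$, $L_3$ or $L_4$, and \emph{thick} if it is $L_1$ or $Y$ or satisfies $r(T)>1$. Every thick tree has $r(T)\geq1$.

\begin{lemma}\label{lem:assemble}
Suppose that every branch of $T$ is thin or thick. Then $r(T)>1$, unless $T$ is a star or is exceptional.
\end{lemma}

\begin{proof}
Write $T=E\vee G$, where $E$ consists of the thin branches and $G$ consists of the thick branches. Let $g$ be the number of edges of $G$. By \eqref{eq:join} we have $r(G)\geq1$, with equality only if $G$ is a star or $G=Y$. This proves the claim when $T$ has no thin branch, so assume that it has one.

By the first part of Lemma~\ref{lem:join},
\begin{equation}\label{eq:EG}
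r(T)\geq r(E\vee S_g),
\end{equation}
with equality only if $G$ is a star. Using \eqref{eq:join} we compute the following values of $r(E\vee S_g)$.
$$\begin{array}{c|cccc}
E&g=0&g=1&g=2&g=3\\ \hline
L_2&1/2&2/3&5/6&1\\
L_3&1/3&7/12&14/15&7/5\\
L_4&1/2&11/10&&\\
L_2\vee L_2&5/6&7/6&&
\end{array}$$
Each row is strictly increasing in $g$, by the second part of Lemma~\ref{lem:join}. If $g\leq2$, then $G$ is a star, since $L_2$ is not thick. Hence, for these four choices of $E$, the inequality $r(T)\leq1$ forces $T=E\vee S_g$ for one of the nine entries that are at most $1$. All nine of these trees are exceptional.

Every other $E$ is obtained by joining zero or more thin trees to one of
$$L_2\vee L_3,\quad L_2\vee L_4,\quad L_3\vee L_3,\quad L_3\vee L_4,\quad L_4\vee L_4,\quad L_2\vee L_2\vee L_2.$$
For these six trees the values of $f$ are
$$168,\quad 3432,\quad 3696,\quad 24\tbinom{16}{6},\quad 144\tbinom{20}{10},\quad 1680,$$
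which exceed $5!,6!,6!,7!,8!,6!$ respectively. Moreover, if $H$ has $h\geq4$ edges and $L_j$ is thin, then
$$r(L_j\vee H)\geq r(H)\,r(L_j\vee S_h)>r(H)$$
by Lemma~\ref{lem:join} and the table. Consequently $r(E)>1$. Now \eqref{eq:EG} and the second part of Lemma~\ref{lem:join} give $r(T)\geq r(E)>1$.
\end{proof}

It remains to show that the hypothesis of Lemma~\ref{lem:assemble} always holds.

\begin{theorem}\label{the:min}
Let $T$ be a tree with $n$ vertices. Then $f(T)>(n-1)!$, unless $T$ is a star or one of the ten exceptional trees.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. By Lemma~\ref{lem:assemble} it suffices to show that every planted tree $P$ with $m\leq n-1$ edges is thin or thick. The tree $P^-$ has $m$ vertices, so the theorem holds for it.

If $m\leq3$, then $P$ is $L_1$, $L_2$, $L_3$ or $Y$, and there is nothing to prove.

If $m=4$, then $P^-$ is $S_3$, $Y$, $L_2\vee S_1$ or $L_3$. In the first two cases $r(P^-)=1$, and Lemma~\ref{lem:plant} gives $r(P)\geq5/4$. In the third case $P$ is the tree $Z$ of Example~\ref{ex:convex}, so $r(P)=42/24>1$. In the last case $P=L_4$ is thin.

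If $m\geq5$, then $r(P^-)\geq1/2$ by the induction hypothesis and the list of exceptional trees. Also $C_{m-1}>2m$, since $C_4=14$ and each subsequent Catalan number is at least twice the previous one. Hence $r(P)>1$ by Lemma~\ref{lem:plant}.
\end{proof}

Reading off the smallest value for each $n$, we obtain the minimizers.

\begin{corollary}\label{cor:min}
Among trees with $n$ vertices, $f$ has a unique minimizer up to isomorphism. It is the path $L_{n-1}$ if $n\leq5$, the spider $L_3\vee S_2$ if $n=6$, and the star $S_{n-1}$ if $n\geq7$. In particular, for $n\geq7$ the minimum is $(n-1)!$.
\end{corollary}

\section{Further avenues}\label{sec:further}
Several questions remain. Proposition~\ref{prop:convex} may change the number of leaves, so one could ask for the extremal trees when the numbers of both vertices and leaves are prescribed. One could also ask for the minimizers of a given height, or for the trees whose ornamentation lattices have the most maximal chains of any length.

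The most immediate problem is to locate the optimal broom, since there is a wide gap between the two bounds of Theorem~\ref{the:leaves}. Passing from the path to $B(n,k)$ removes $\binom k2$ cells, which should decrease $\log f$ by an amount of order $k^2\log k$. It also frees the last $k$ rows from the requirement that they do not cross. An analogy with non-intersecting random walks suggests that this increases $\log f$ by an amount of order $k^{5/3}n^{1/3}$. We have not proved these estimates, but balancing them suggests the following.

\begin{conjecture}\label{con:leaves}
There exist constants $c,C>0$ such that, for all sufficiently large $n$, every broom that maximizes $f$ among trees with $n$ vertices has between $cn/\log^3n$ and $Cn/\log^3n$ leaves.
\end{conjecture}

\end{document}
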